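# Mixing rank-one actions of countable amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that a countably infinite amenable group has a rank-one action which is mixing of all orders, provided that the group is elementary amenable, or residually finite, or ICC with a suitable rigid action, or is built from such groups by extensions and increasing unions. The third class includes amenable topological full groups of minimal Cantor systems and wreath products with an arbitrary infinite amenable acting group. For all these groups the generic mixing action has rank one.

## 0. Introduction

In this paper groups are countable and discrete, and an *action* is a measure preserving action $T=(T_g)_{g\in G}$ on a standard probability space $(X,\mu)$. Let $G$ be infinite and amenable. An action is *$k$-mixing* if
$$\mu(T_{g_1}^{-1}A_1\cap\dots\cap T_{g_k}^{-1}A_k)\to\mu(A_1)\cdots\mu(A_k)$$
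for all measurable $A_i$ when $g_ig_j^{-1}\to\infty$ for all $i\ne j$. *Mixing* means 2-mixing.

A *tower* $(F,B)$ consists of a finite *shape* $F\subset G$ and a *base* $B\subset X$ whose *levels* $T_fB$, $f\in F$, are pairwise disjoint. Its measure is $|F|\mu(B)$. An action has *rank one* if there are towers $(F_n,B_n)$, with $(F_n)$ a Følner sequence, such that every measurable set is a limit of unions of their levels. Rank-one actions are free and have zero entropy.

Rudolph asked which amenable groups have mixing actions of zero entropy. Danilenko [Da4] showed by means of Poisson suspensions that all countably infinite ones do. In [Da3, Problem 2] he had placed a finer question next to Rudolph's:

*Which amenable groups admit mixing rank-one actions?*

The first such action was Ornstein's, for $\mathbb Z$ [Or]. Constructions followed for $\mathbb Z^d$ and $\mathbb R^{d_1}\times\mathbb Z^{d_2}$ [AdSi, DaSi], direct sums of finite groups [Da1], locally normal groups [Da2] and the real Heisenberg group [Da3]. Each relies on central elements or on finite normal subgroups. Bashtanov [Ba] proved that rank one is generic among mixing transformations in the leash topology of Alpern and Tikhonov [Al, Ti]. To our knowledge, existence was open even for the lamplighter group, for $BS(1,2)$ and for the finitary symmetric group.

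An action is *rigid along* a sequence $(h_n)$ of distinct elements if $\mu(T_{h_n}A\triangle A)\to0$ for every $A$. We call the sequence *admissible* if its terms commute pairwise or their orders tend to infinity (infinite order is allowed). A nontrivial group is *ICC* if all its nontrivial conjugacy classes are infinite. Let $\mathcal C$ be the smallest class of groups which is closed under extensions and increasing unions and contains

- (a) all residually finite amenable groups, and
- (b) all ICC amenable groups having a faithful action that is rigid along an admissible sequence.

**Theorem 0.1.** *Every infinite group $G\in\mathcal C$ has a rank-one action which is mixing of all orders. Moreover, the generic mixing action of $G$ in the leash topology has rank one.*

A faithful action by homeomorphisms of a nonempty Hausdorff space is *micro-supported* if every nonempty open set contains the support of a nontrivial element.

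**Corollary 0.2.** *The conclusions of Theorem 0.1 hold for*

1. *all infinite elementary amenable groups, in particular all infinite Abelian, solvable or locally finite groups;*
2. *all infinite residually finite amenable groups;*
3. *all amenable groups with a micro-supported action, in particular the finitely generated simple groups of Juschenko–Monod [JuMo] and of Nekrashevych [Nek];*
4. *all wreath products $H\wr\Gamma$, where $H\neq\{1\}$ and $\Gamma$ are amenable and $\Gamma$ is infinite.*

We know of no amenable group outside $\mathcal C$, but we do not settle the question for all amenable groups. The obstacle is a tiling problem. Call $F$ *$(K,\varepsilon)$-invariant* if $|gF\setminus F|<\varepsilon|F|$ for all $g\in K$. A group with a rank-one action has *single towers*: for every finite $K$ and $\varepsilon>0$, some action has a tower of measure $>1-\varepsilon$ with a $(K,\varepsilon)$-invariant shape. The Rokhlin lemma of Ornstein and Weiss [OrWe] needs several shapes. Whether one shape always suffices is the approximate form of Weiss's open problem on monotileable groups [We]; see [CMR] for its current state.

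We show that a slight strengthening of this necessary condition is sufficient. Say that $G$ has *loose towers* if for every finite $K\subset G$, $\varepsilon>0$ and $M\in\mathbb N$ there are finite sets $F,S,E\subset G$ and an action with a tower $(E,B)$ such that
$$F\text{ is }(K,\varepsilon)\text{-invariant},\qquad |S|\ge M,\qquad FS\subset E,\qquad |F|\mu(B)>1-\varepsilon .$$
For $M=1$ this is just the existence of single towers.

**Theorem 0.3.** *If $G$ has loose towers, then it has a rank-one action which is mixing of all orders, and its generic mixing action has rank one.*

**Theorem 0.4.** *Every group in the class* (b) *has loose towers.*

To prove Theorem 0.3 we write one random word on $F$ and displace each copy of it by an independent element of $S$. These displacements are Ornstein's random spacers, in the form used in [dJ, Da3]. Here the averaging over $S$ is done by the word, so neither a center nor any arithmetic of the tiling is needed. In Theorem 0.4 even single towers have to be produced. We obtain them by fusing the Ornstein–Weiss towers into one through a hypergraph matching.

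## 1. Towers and Bernoulli shifts

In this section $G$ is amenable and may be finite. A disjoint union of right translates of $(K,\varepsilon)$-invariant sets is $(K,\varepsilon)$-invariant. A *castle* is a finite family of towers all of whose levels are pairwise disjoint.

Given an action and a measurable map $\varphi$ from $X$ to a finite alphabet $\mathsf A$, we put
$$m_\varphi(L,b):=\mu\{x\mid \varphi(T_gx)=b(g)\text{ for all }g\in L\}$$
for finite $L\subset G$ and $b\in\mathsf A^L$. This number does not change if the pattern $(L,b)$ is translated on the right. For $I\subset L$ we abbreviate $m_\varphi(I,b|_I)$ to $m_\varphi(I,b)$.

The *Bernoulli shift* $\sigma$ acts on $(\Omega,\nu):=([0,1],\mathrm{Leb})^G$ by $(\sigma_g\omega)_h:=\omega_{hg}$. If a function of $\omega$ depends only on the coordinates in $R$, then its composition with $\sigma_g$ depends only on those in $Rg$.

We use three known results.

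**(OW)** [OrWe; see also Co–Tu] For every finite $K$ and $\varepsilon>0$, every free action has a castle of total measure $>1-\varepsilon$ with $(K,\varepsilon)$-invariant shapes.

**(AW)** [AbWe] Let $G$ be infinite and $T$ free. For every measurable $\psi:\Omega\to\mathsf A$, finite $L$ and $\delta>0$, there is $\varphi:X\to\mathsf A$ with $|m_\varphi(L,b)-m_\psi(L,b)|<\delta$ for all $b$.

**(P)** (Pippenger; see [AlSp, Theorem 4.7.1].) For all $J\ge2$, $\kappa\ge1$ and $\varepsilon>0$ there are $\gamma\in(0,1)$ and $\Delta_0$ with the following property. Let $n\ge\Delta\ge\Delta_0$. Suppose that in a $J$-uniform hypergraph on $n$ vertices all degrees are at most $\kappa\Delta$, all but $\gamma n$ degrees lie in $[(1-\gamma)\Delta,(1+\gamma)\Delta]$, and any two vertices lie in fewer than $\gamma\Delta$ common edges. Then there are at least $(1-\varepsilon)n/J$ pairwise disjoint edges.

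In [AlSp] the last result is stated for covers. The form above follows by deleting the isolated vertices and then discarding each edge of the cover that meets an earlier one.

The first lemma rests on the standard device of assigning each point to a nearby site with the smallest random label.

**Lemma 1.1.** *Let $T$ be an action, $\varphi:X\to\mathsf A$ measurable, and $\Phi\subset G$ finite and nonempty. There are a map $\psi:\Omega\to\mathsf A$, depending only on the coordinates in $\Phi^{-1}$, and a random partition $\pi$ of $G$ such that*
$$m_\psi(L,b)=\mathbb E\prod_{I\in\pi}m_\varphi(I\cap L,b)\tag{1-1}$$
*for all patterns, and $\pi$ separates $g$ from $hg$ with probability at most $|h\Phi\triangle\Phi|/|\Phi|$.*

*Proof.* Regard each coordinate $\omega_c$ as a pair $(t_c,x_c)$ with law $\mathrm{Leb}\times\mu$. Let $c(g)$ be the element $c\in\Phi^{-1}g$ with the smallest $t_c$, and put $\psi(\omega):=\varphi(T_{c(1)}^{-1}x_{c(1)})$. Then
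$$\psi(\sigma_g\omega)=\varphi\big(T_gT_{c(g)}^{-1}x_{c(g)}\big).$$
Let $\pi$ be the partition into the fibers of $g\mapsto c(g)$. Conditionally on all the $t_c$, the points $T_c^{-1}x_c$ are independent with law $\mu$. This gives (1-1). Finally, $c(g)\ne c(hg)$ exactly when the smallest label on $\Phi^{-1}g\cup\Phi^{-1}hg$ falls in the symmetric difference of these two sets. ∎

**Lemma 1.2.** *Let some action have a castle $(F_j,B_j)_{j\le J}$, and let $\delta>0$. Then $\sigma$ has a castle $(F_j,B_j')_{j\le J}$ with $\nu(B'_j)>\mu(B_j)-\delta$, whose bases depend on finitely many coordinates. If $G$ is infinite, then every free action has a castle with the same shapes and the same bound on the bases.*

*Proof.* Put $\varphi:=(1_{B_j})_{j\le J}$ and $L:=\bigcup_{i,j}F_i^{-1}F_j$. By Lemma 1.1, for a sufficiently invariant $\Phi$ the numbers $m_\psi(L,b)$ are as close to $m_\varphi(L,b)$ as we wish. Let $B_j'$ be the set of $\omega$ such that $\psi_j(\omega)=1$ and
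$$\psi_i(\sigma_{f'^{-1}f}\,\omega)=0\quad\text{whenever } f\in F_j,\ f'\in F_i,\ (i,f')\neq(j,f).$$
These sets are the bases of a castle. The same formula applied to $\varphi$ defines $B_j$, so $\nu(B'_j)$ is close to $\mu(B_j)$. For a free action, apply the formula to the map given by (AW). ∎

**Lemma 1.3.** *Let $(W_n)$ be a Følner sequence and $F$ a finite set. Suppose that $C_n\subset W_n$, that $|C_n|\ge\beta|W_n|$, and that the sets $Fc$, $c\in C_n$, are pairwise disjoint. Then some action has a tower $(F,B)$ with $\mu(B)\ge\beta$.*

*Proof.* Let $G$ act on $\{0,1\}^G$ by the shift, and let $\mu$ be a weak limit point of the measures $|W_n|^{-1}\sum_{g\in W_n}\delta_{\sigma_g1_{C_n}}$. It is invariant, and the clopen set $B:=\{\omega\mid\omega_1=1\}$ has measure at least $\beta$. The point $\sigma_g1_{C_n}$ lies in $\sigma_fB$ if and only if $g\in fC_n$. Hence $\mu(\sigma_fB\cap\sigma_{f'}B)=0$ for distinct $f,f'\in F$. ∎

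## 2. Proof of Theorem 0.3

For two maps into $\mathsf A$, each considered together with its action, put
$$\rho_k(\varphi,\varphi'):=\sup\{|m_\varphi(L,b)-m_{\varphi'}(L,b)|\ :\ |L|\le k,\ b\in\mathsf A^L\}.$$
There is no restriction on the positions of the points of $L$.

**Proposition 2.1.** *Suppose that $G$ has loose towers. Let $T$ be $k$-mixing, $\varphi:X\to\mathsf A$ measurable, $K_0\subset G$ finite and $\varepsilon>0$. Then there are a Bernoulli action with nonatomic base, a map $\varphi'$ on its space, and a tower for it such that*

- *$\varphi'$ has the same distribution as $\varphi$, and $\rho_k(\varphi,\varphi')<\varepsilon$;*
- *the tower has measure $>1-\varepsilon$ and a $(K_0,\varepsilon)$-invariant shape;*
- *off a set of measure $<\varepsilon$, the map $\varphi'$ agrees with a map that is constant on each level.*

Steps 1–4 prove the proposition and Step 5 deduces the theorem. Fix $\delta>0$, small in terms of $\varepsilon$, $k$ and $|\mathsf A|$.

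*Step 1.* We replace $\varphi$ by a finitely dependent process.

There is a finite set $K$ such that
$$\Big|m_\varphi(L,b)-\prod_{I\in\pi}m_\varphi(I,b)\Big|<\delta\tag{2-1}$$
whenever $|L|\le k$ and $\pi$ is a partition of $L$ that separates no pair $g,g'$ with $g'g^{-1}\in K$. Indeed, suppose there are counterexamples for finite sets $K_n\uparrow G$. Enumerate their points as $g_1,\dots,g_l$. Along a subsequence, $l$, the letters and the partition of the indices are fixed, and each $g_ig_j^{-1}$ is constant or tends to infinity. The constant pairs define a partition which refines $\pi$. By $k$-mixing, both terms in (2-1) converge to the product over the classes of this finer partition, a contradiction.

Apply Lemma 1.1 with $k^2|h\Phi\triangle\Phi|<\delta|\Phi|$ for all $h\in K$. By (1-1) and (2-1),
$$\rho_k(\varphi,\psi)\le2\delta.\tag{2-2}$$
Put $Q:=\Phi\Phi^{-1}$. The restrictions of the process $(\psi\circ\sigma_g)_{g\in G}$ to two sets $I,I'$ are independent if $I'I^{-1}\cap Q=\emptyset$. Hence
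$$m_\psi(L,b)=\prod_{I\in\pi}m_\psi(I,b)\tag{2-3}$$
for every partition $\pi$ of $L$ that separates no pair with $g'g^{-1}\in Q$.

*Step 2.* We choose a tower and a word.

Fix $M\ge k^2|Q|/\delta^2$ and $\eta>0$ with $(M+|Q|+1)\eta<\delta$. By looseness and Lemma 1.2, there are sets $F,S,E$ and a tower $(E,B)$ for $\sigma$ such that $F$ is $(K_0\cup Q,\eta)$-invariant, $|S|=M$, $FS\subset E$ and $|F|\nu(B)>1-\eta$. Replacing $(F,S)$ by $(Fs,s^{-1}S)$ for some $s\in S$, we may assume that $1\in S$, so that $F\subset E$. Since $G$ is infinite, we can make $|F|$ as large as we like by requiring invariance under a larger set. Put
$$F^\circ:=\{e\in F\mid eS^{-1}\subset F,\ Qe\subset F\}.$$
Each set $E\setminus Fs$ has fewer than $\eta|E|$ elements, and $|E|\nu(B)\le1$. Therefore
$$|F^\circ|\nu(B)>1-(M+|Q|+1)\eta>1-\delta .$$

Let $w:F\to\mathsf A$ be a word and $(L,b)$ a pattern with $1\in L$ and $|L|\le k$. For $e$ with $Le\subset F^\circ$, put
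$$\Psi_{L,b}(e):=\frac1M\,\big|\{s\in S\mid w(hes^{-1})=b(h)\text{ for all }h\in L\}\big| .$$
We claim that there is a single word $w$ such that, for all these patterns,
$$\sum_{e:\,Le\subset F^\circ}|\Psi_{L,b}(e)-m_\psi(L,b)|\le2\delta|F|.\tag{2-4}$$

Take $w(f):=\psi(\sigma_f\omega)$ with $\omega$ random. Then $\Psi_{L,b}(e)$ is an average of $M$ indicators with mean $m_\psi(L,b)$. The indicators for $s$ and $s'$ are independent unless $h'es'^{-1}\in Qhes^{-1}$ for some $h,h'\in L$. For a given $s$ this happens for at most $k^2|Q|$ elements $s'$. So the variance of $\Psi_{L,b}(e)$ is at most $\delta^2$, and the sum in (2-4) has expectation at most $\delta|F|$.

The sum depends on at most $|\Phi||F|$ coordinates of $\omega$. Changing one coordinate changes at most $|\Phi|$ letters of $w$, and changing one letter changes the sum by at most $k$. By the bounded differences inequality [Mc], (2-4) fails with probability at most
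$$\exp\big(-2\delta^2|F|/(k^2|\Phi|^3)\big).$$
The sum is empty unless $L\subset FF^{-1}$, so at most $k(|\mathsf A||F|^2)^k$ patterns matter. The claim follows once $|F|$ is large. Fix such a word $w$.

*Step 3.* We displace the copies of the word independently.

Let $\tau$ be the shift on $\Omega\times S^G$, where $S$ carries the uniform measure. It is a Bernoulli action. For $z=(\omega,\zeta)$ put $s(z):=\zeta_1$, so that $s(\tau_cz)=\zeta_c$. Define
$$B^*:=\{\tau_{s(z)}z\mid z\in B\times S^G\}.$$
Since $FS\subset E$ and $(E,B\times S^G)$ is a tower, the map $(f,z)\mapsto\tau_{fs(z)}z$ is injective on $F\times(B\times S^G)$. Hence $(F,B^*)$ is a tower, and its base has measure $\nu(B)$. Let $\varphi^*$ equal $w(f)$ on the level $\tau_fB^*$, and a fixed letter off the tower.

*Step 4.* We estimate $\rho_k(\varphi^*,\psi)$.

Fix a pattern $(L,b)$ with $|L|\le k$. Call $\omega$ *good* if for each $g\in L$ there is $e_g\in F^\circ$ with $\sigma_g\omega\in\sigma_{e_g}B$. The good points have measure at least $1-k\delta$. For good $\omega$ put $c_g:=e_g^{-1}g$. Then $\sigma_{c_g}\omega\in B$, and for $z=(\omega,\zeta)$ we have
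$$\varphi^*(\tau_gz)=w(e_g\zeta_{c_g}^{-1}).\tag{2-5}$$
Let $\pi(\omega)$ be the partition of $L$ into the fibers of $g\mapsto c_g$. If $g'=qg$ with $q\in Q$, then $qe_g\in F\subset E$, so $e_{g'}=qe_g$ and $c_{g'}=c_g$. Thus (2-3) holds for $\pi(\omega)$.

For each nonempty $I\subset L$ fix $g_I\in I$, and let $(L_I,b_I)$ be the right translate of $(I,b|_I)$ by $g_I^{-1}$. If $I\in\pi(\omega)$, then $e_g=gg_I^{-1}e_{g_I}$ for $g\in I$, so that $L_Ie_{g_I}\subset F^\circ$. Different classes use different coordinates of $\zeta$ in (2-5). Therefore the conditional probability, given $\omega$, that $\varphi^*(\tau_gz)=b(g)$ for all $g\in L$ equals
$$\prod_{I\in\pi(\omega)}\Psi_{L_I,b_I}(e_{g_I}).$$
By (2-3), this differs from $m_\psi(L,b)$ by at most
$$\sum_{I\in\pi(\omega)}|\Psi_{L_I,b_I}(e_{g_I})-m_\psi(L_I,b_I)|.$$
Each event $\{e_{g_I}=e\}$ has measure at most $\nu(B)$. Integrating over $\omega$ and using (2-4), we get
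$$|m_{\varphi^*}(L,b)-m_\psi(L,b)|\le k\delta+2^k\cdot2\delta|F|\nu(B)\le(k+2^{k+1})\delta .$$

Together with (2-2), this gives $\rho_k(\varphi,\varphi^*)\le C\delta$, where $C:=k+2^{k+1}+2$. In particular, the probabilities of single letters differ by at most $C\delta$. Change $\varphi^*$ on a set of measure at most $C|\mathsf A|\delta$ to obtain a map $\varphi'$ distributed exactly as $\varphi$. This increases $\rho_k$ by at most $kC|\mathsf A|\delta$. Proposition 2.1 follows.

*Step 5.* We apply Baire's theorem.

Fix a nonatomic space $(X,\mu)$, a dense sequence $(A_i)$ in its measure algebra, and a complete metric $d$ for the weak topology on the set of actions of $G$. Put
$$d_k(T,T'):=\sup_{g_1,\dots,g_k}\sum_{i_1,\dots,i_k}2^{-i_1-\dots-i_k}\Big|\mu\Big(\bigcap_jT_{g_j}^{-1}A_{i_j}\Big)-\mu\Big(\bigcap_j(T'_{g_j})^{-1}A_{i_j}\Big)\Big| .$$
Let $\mathcal M$ be the set of mixing actions with the metric $d+d_2$, which defines the leash topology [Ti]. Let $\mathcal M_\infty$ be the set of actions that are mixing of all orders, with the metric $d+\sum_{k\ge2}2^{-k}d_k$. Both spaces contain the Bernoulli actions. Both are complete: a Cauchy sequence has a weak limit, and the relevant correlations converge uniformly in $g_1,\dots,g_k$, so the limit has the same mixing property.

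Take finite sets $K_n\uparrow G$. Let $\mathcal U_n$ consist of the actions having a tower with a $(K_n,1/n)$-invariant shape such that each of $X,A_1,\dots,A_n$ differs from a union of levels by a set of measure $<1/n$. This set is weakly open. Indeed, if $(F,B)$ is such a tower for $T$ and $T'$ is close to $T$, then
$$B\setminus\bigcup_{h\in F^{-1}F\setminus\{1\}}T'_hB$$
is the base of such a tower for $T'$.

The set $\mathcal U_n$ is dense in both spaces. Every neighborhood of $T$ contains all the $T'$ in the space for which $\rho_k((T,\varphi),(T',\varphi))<\varepsilon$, for suitable $k$, $\varphi$ and $\varepsilon$. In the case of $\mathcal M$ one can take $k=2$. We may assume that $A_1,\dots,A_n$ are unions of fibers of $\varphi$ and that $\varepsilon$ is small. Apply Proposition 2.1 with $K_0=K_n$, and transport the resulting action to $X$ by an isomorphism which carries $\varphi'$ to $\varphi$. We obtain an element of $\mathcal U_n$ in the given neighborhood.

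Thus $\bigcap_n\mathcal U_n$ is residual in $\mathcal M$ and in $\mathcal M_\infty$. All its members have rank one. ∎

## 3. Proof of Theorem 0.4

Let $T$ be faithful and rigid along an admissible sequence $(h_n)$. Its countable Cartesian power is free and rigid along the same sequence, so we may assume that $T$ is free. Passing to a subsequence, we may also assume that either the orders of the $h_n$ tend to infinity, or the $h_n$ commute and have bounded orders.

**Lemma 3.1.** *Let $A_1,\dots,A_J$ be measurable sets, $0<\varepsilon<1$, $\delta>0$ and $N\in\mathbb N$. There are finite sets $D',S,D$ containing $1$ with*
$$D'S\subset D,\qquad|D'|\ge(1-\varepsilon)|D|,\qquad|S|\ge\max(N,\varepsilon|D|),$$
*and for each $j$ a tower $(D,B_j)$ of measure $>\mu(A_j)-\delta$ whose levels lie in $A_j$.*

*Proof.* If the orders tend to infinity, fix $l\ge N/\varepsilon$ and put $r:=\lfloor\varepsilon l\rfloor$. Let $D$, $S$ and $D'$ consist of the powers $h_n^i$ with $0\le i<l$, $0\le i\le r$ and $0\le i<l-r$, respectively. In the other case, let $D=D'=S$ be the subgroup generated by $h_n,\dots,h_{n+N-1}$.

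In both cases $|D|$ is bounded in $n$, and $\max_{u\in D}\mu(T_u^{-1}A_j\triangle A_j)\to0$ as $n\to\infty$. For large $n$ there is a tower $(D,B)$ of measure $>1-\delta/2$. In the first case this is the Rokhlin lemma for $T_{h_n}$, and in the second $B$ is a fundamental domain.

Put $B_j:=B\cap\bigcap_{u\in D}T_u^{-1}A_j$. The part of $A_j$ that lies in the tower over $B$ but not in the tower over $B_j$ has measure at most
$$\sum_{u,u'\in D}\mu(T_u^{-1}A_j\setminus T_{u'}^{-1}A_j),$$
which is less than $\delta/2$ for large $n$. ∎

Fix a finite set $K$, a number $0<\varepsilon<1$ and $M\in\mathbb N$.

*Step 1.* We build a castle whose shapes have a large common right factor.

By (OW), $T$ has a castle $(F_j,A_j)_{j\le J}$ of measure $>1-\varepsilon$ with $(K,\varepsilon)$-invariant shapes. Cutting the bases into small pieces and discarding the remainders, we may assume that $J\ge2$ and that all the $A_j$ have the same measure $\alpha$.

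Put $p_0:=\varepsilon(1-\varepsilon)\alpha$ and $\kappa:=p_0^{1-J}$. Let $\gamma$ and $\Delta_0$ be given by (P) for $J,\kappa,\varepsilon$. Choose $N$ with
$$Np_0^{J-1}\ge\max\big(\Delta_0,\ 2/(\varepsilon\gamma^3)\big).$$
Lemma 3.1, with $\delta=\varepsilon\alpha/2$, gives $D',S,D$ and a castle with the shapes $F_jD$, where $|F_jD|=|F_j||D|$. Transfer this castle to the Bernoulli shift by Lemma 1.2 and shrink its bases. We obtain a castle $(F_jD,B_j)_{j\le J}$ for $\sigma$ whose bases depend on finitely many coordinates and have measure exactly
$$\beta:=(1-\varepsilon)\alpha/|D|.$$
The set $Y_j:=\bigsqcup_{s\in S}\sigma_sB_j$ has measure $p:=|S|\beta\ge p_0$. Put $\Delta:=|S|p^{J-1}$. Then
$$\Delta\ge\Delta_0,\qquad\Delta\ge2/(\varepsilon\gamma^3),\qquad|S|\le\kappa\Delta.\tag{3-1}$$

*Step 2.* We choose offsets in general position.

Let $R$ be a finite set containing $S^{-1}$ and all coordinates on which the sets $B_j$ and $Y_j$ depend. Put $Q:=R^{-1}R$, so that $SS^{-1}\subset Q$. We claim that there are $a_1,\dots,a_J\in G$ such that
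$$a_ia_j^{-1}s\notin Q\quad\text{and}\quad a_ia_j^{-1}u\,a_ja_{i'}^{-1}\notin Q\tag{3-2}$$
whenever $i\neq j$, $i'\ne j$, $s\in S$ and $u\in SS^{-1}\setminus\{1\}$.

Choose the elements one at a time. Each new condition on the next element $a$ either excludes finitely many values, or requires that $ava^{-1}$ or $a^{-1}va$ avoid a finite set, for some fixed $v\ne1$. A condition of the second kind excludes finitely many cosets of the centralizer of $v$, which has infinite index because $G$ is ICC. By B. H. Neumann's lemma [Neu], finitely many cosets of subgroups of infinite index cannot cover $G$. This proves the claim.

By (3-2), for each fixed $j$,
$$\text{the sets }R\text{ and }Ra_ia_j^{-1}s\ \ (i\ne j,\ s\in S)\text{ are pairwise disjoint.}\tag{3-3}$$

*Step 3.* We match the towers.

For $\omega\in\Omega$ and a finite set $W\subset G$, define a hypergraph with the vertex set
$$V:=\{(j,g)\mid j\le J,\ g\in W,\ \sigma_g\omega\in B_j\}.$$
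Suppose that $c\in G$ satisfies $\sigma_{a_jc}\,\omega\in Y_j$ for all $j$. Then $a_jc=s_jg_j$ for a unique $s_j\in S$ with $\sigma_{g_j}\omega\in B_j$. If all the $g_j$ belong to $W$, we declare $\{(j,g_j)\mid j\le J\}$ to be the edge *labelled by $c$*.

Two edges with different labels $c,c'$ share at most one vertex. Indeed, if they share vertices with indices $i\ne j$, then
$$cc'^{-1}=a_j^{-1}ua_j=a_i^{-1}u'a_i$$
for some $u,u'\in SS^{-1}\setminus\{1\}$. Hence $a_ia_j^{-1}ua_ja_i^{-1}=u'\in Q$, contrary to (3-2). In particular, an edge determines its label.

The edges through a vertex $(j,g)$ have labels $a_j^{-1}sg$ with $s\in S$. So all degrees are at most $|S|\le\kappa\Delta$. Call $g$ *interior* if $S^{-1}a_ia_j^{-1}Sg\subset W$ for all $i,j$. For interior $g$, the degree of the vertex $(j,g)$ is the number of $s\in S$ such that
$$\sigma_{a_ia_j^{-1}sg}\,\omega\in Y_i\quad\text{for all }i\ne j .$$
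Now let $\omega$ be random. By (3-3), these $(J-1)|S|$ events and the event $\sigma_g\omega\in B_j$ are jointly independent. Conditionally on $(j,g)$ being a vertex, its degree is therefore binomial with parameters $|S|$ and $p^{J-1}$. By Chebyshev's inequality and (3-1), it differs from $\Delta$ by more than $\gamma\Delta$ with probability at most $1/(\gamma^2\Delta)\le\varepsilon\gamma/2$.

Let $V_0$ be the set of all vertices whose degree differs from $\Delta$ by more than $\gamma\Delta$. If $W$ is sufficiently invariant, then all but an $\varepsilon\gamma/2$ fraction of its points are interior. Hence
$$\mathbb E|V|=J\beta|W|,\qquad\mathbb E|V_0|\le\varepsilon\gamma J\beta|W| .$$
Fix $\omega$ for which
$$|V|-|V_0|/\gamma\ge(1-\varepsilon)J\beta|W|.$$
Then $|V_0|\le\gamma|V|$, and $|V|\ge\Delta$ if $W$ is large. Any two vertices lie in at most $1<\gamma\Delta$ common edges. So (P) gives at least $(1-\varepsilon)^2\beta|W|$ pairwise disjoint edges. Let $C$ be the set of their labels. Note that $C\subset a_1^{-1}SW$.

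*Step 4.* We obtain a single tower.

Put
$$F:=\bigcup_{j\le J}F_jD'a_j .$$
This set does not depend on $W$ or $\omega$. For $c\in C$, in the notation of Step 3,
$$F_jD'a_jc=F_jD's_jg_j\subset F_jDg_j .$$
The sets $F_jDg$, $(j,g)\in V$, are pairwise disjoint. Indeed, if $x=vg$ with $v\in F_jD$, then $\sigma_x\omega$ lies in the level $\sigma_vB_j$ of the castle. This determines $j$ and $v$, and hence $g$.

The chosen edges are disjoint, so all the sets $F_jD'a_jc$ with $j\le J$ and $c\in C$ are pairwise disjoint. It follows that $F$ is a disjoint union of right translates of the $F_j$. Thus $F$ is $(K,\varepsilon)$-invariant and $|F|=|D'|\sum_j|F_j|$. It also follows that the sets $Fc$, $c\in C$, are pairwise disjoint.

Let $W$ run through a Følner sequence. The sets $W\cup a_1^{-1}SW$ form a Følner sequence with asymptotically the same cardinalities. By Lemma 1.3, some action has a tower with shape $F$ and measure at least
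$$(1-\varepsilon)^3\beta|D'|\sum_j|F_j|\ \ge\ (1-\varepsilon)^5\alpha\sum_j|F_j|\ >\ (1-\varepsilon)^6 .$$

*Step 5.* We make the tower loose.

By Lemma 1.2, the rigid action $T$ itself has a tower $(F,A)$ of measure $>(1-\varepsilon)^6$. Apply Lemma 3.1 anew, to the set $A$, with $N=M$ and $\delta=\varepsilon\mu(A)$. We get new sets $D',S,D$ and a tower $(D,B)$ inside $A$. Then $(FD,B)$ is a tower, the set $FD'$ is $(K,\varepsilon)$-invariant, and
$$|S|\ge M,\qquad (FD')S\subset FD,\qquad|FD'|\mu(B)>(1-\varepsilon)^8 .$$
Since $\varepsilon$ was arbitrary, $G$ has loose towers. ∎

## 4. Proofs of Theorem 0.1 and Corollary 0.2

By Theorem 0.3, it suffices to show that every group in $\mathcal C$ is finite or has loose towers. Theorem 0.4 covers the class (b). The remaining steps adapt Weiss's arguments for monotiles [We].

*Step 1: residually finite groups.* Weiss proved that for every finite $K$ and $\varepsilon>0$, a residually finite amenable group has a normal subgroup of finite index with a $(K,\varepsilon)$-invariant transversal. Let $G$ be infinite, and let $F_1$ be such a transversal for $N\lhd G$.

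Choose $S\subset N$ with $|S|=M$. Apply Weiss's theorem to $N$, $S^{-1}$ and $\varepsilon/M$, and invert the transversal. We get a subgroup $N'\lhd N$ of finite index with a transversal $D$ such that $|Ds\setminus D|<\varepsilon|D|/M$ for all $s\in S$. The set $D':=\{u\in D\mid uS\subset D\}$ has more than $(1-\varepsilon)|D|$ elements. In the action on $G/N'$, the shape $E:=F_1D$ and the base $\{N'\}$ form a tower of measure $1$. The sets $F:=F_1D'$, $S$ and $E$ are as required.

*Step 2: increasing unions.* If $H\le G$, then the restriction to $H$ of the Bernoulli shift of $G$ factors onto the Bernoulli shift of $H$. By Lemma 1.2, a tower for an action of $H$ can therefore be realized, with arbitrarily small loss of measure, in an action of $G$. So an increasing union of groups with loose towers has loose towers. In an infinite union of finite groups, take $F=S=E$ to be a large finite subgroup and $B$ a fundamental domain for it in a free action.

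*Step 3: extensions.* Let $q:G\to\Gamma$ be onto, with kernel $N$.

Suppose first that $N$ has loose towers and $\Gamma$ has single towers. The latter holds if $\Gamma$ is finite or has loose towers. Choose a tower $(F_1,B_1)$ of measure $>1-\varepsilon$ for an action of $\Gamma$, with $F_1$ being $(q(K),\varepsilon)$-invariant. Fix a section $\theta$ of $q$. The elements
$$\theta(q(g)f)^{-1}g\,\theta(f),\qquad g\in K,\ f\in F_1,$$
form a finite set $K_2\subset N$. Choose $F_2,S,E_2\subset N$ for the data $(K_2,\varepsilon,M)$. As in Step 2, realize the tower $(E_2,B_2)$ in the Bernoulli shift of $G$, with $|F_2|\nu(B_2)>1-\varepsilon$.

Put $F:=\theta(F_1)F_2$ and $E:=\theta(F_1)E_2$. Then $F$ is $(K,2\varepsilon)$-invariant and $FS\subset E$. In the product action, $(E,B_1\times B_2)$ is a tower, and $|F|$ times the measure of its base exceeds $(1-\varepsilon)^2$.

Suppose now that $N$ is finite and $\Gamma$ has loose towers. Take the preimages of the sets $F,S,E$ chosen in $\Gamma$. As the base, take the product of the given base with a fundamental domain for $N$ in a free action of $G$.

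Theorem 0.1 is proved. ∎

*Proof of Corollary 0.2.* Item 2 is the class (a). By Chou's theorem [Ch], elementary amenable groups are obtained from finite groups and $\mathbb Z$ by extensions and directed unions. This gives item 1.

For the other items, suppose that an ICC amenable group acts faithfully on a set $Z$ and contains nontrivial elements $h_1,h_2,\dots$ with pairwise disjoint supports. We may replace $Z$ by a countable invariant subset on which the action is still faithful. The $h_n$ are distinct and commute, and each point of $Z$ is moved by at most one of them. Hence the action on $([0,1],\mathrm{Leb})^Z$ is faithful and rigid along $(h_n)$. The group therefore belongs to the class (b).

In a micro-supported action there are no isolated points. So every nonempty open set $U$ contains infinitely many disjoint nonempty open sets. This provides the $h_n$, and shows that the group $G_U$ of elements supported in $U$ is infinite. Given $g\ne1$, choose $U$ with $gU\cap U=\emptyset$. No nontrivial element of $G_U$ commutes with $g$, so the group is ICC. This gives item 3.

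Finally, $H\wr\Gamma$ is ICC and acts faithfully on $H\times\Gamma$. Nontrivial elements of distinct copies of $H$ have disjoint supports. This gives item 4. ∎

## 5. Concluding remarks

**1.** For two further kinds of amenable groups, single towers are automatically loose. Such a group has a mixing rank-one action if and only if it has a rank-one action.

The first kind consists of the groups with a faithful action that is rigid along an admissible sequence, since Step 5 of §3 does not use the ICC property. The second consists of the groups with infinitely many finite conjugacy classes. For these, let $S$ be a large finite union of conjugacy classes. Since $fs=(fsf^{-1})f$, every shape that is almost invariant under $S$ on the left is almost invariant under $S$ on the right. We can then take this shape for $E$ and put $F:=\{f\in E\mid fS\subset E\}$.

**2.** The union of the transfinite upper FC-series of a group is elementary amenable, and the quotient by it is trivial or ICC. So if an infinite amenable group has no mixing rank-one action, then it has an ICC quotient none of whose faithful actions is rigid along an admissible sequence. We do not know whether a group without a mixing rank-one action exists. Theorem 0.4 produces only approximate tilings, and Weiss's problem on exact ones is not answered here.
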